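# Gate-optimal preparation of molecular eigenstates with exchange-type gates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exchange-type gates conserve the electron number, and Ganzhorn et al. found numerically that they shorten variational circuits for small molecules. We determine how many of these gates are needed to reach an arbitrary state of $k$ electrons in $N$ spin orbitals, a space of dimension $D=\binom Nk$. For all $2\le k\le N-2$, a fixed arrangement of $(1+O(1/N))D$ exchange gates with depth $O(D/N)$ prepares every such state exactly from the Hartree–Fock determinant. It uses no ancillas, no other gates, and only first- and second-neighbour couplings on a chain. Almost every state needs at least $D-1$ gates and depth at least $2(D-1)/N$. The gate count is therefore optimal including its leading constant, and the depth is optimal up to a constant factor. Earlier proven circuits of size $O(D)$ needed ancillas and gates that change the electron number. We extend the result to sectors of fixed spin projection and to several eigenstates prepared by one circuit.

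---

A variational calculation of molecular energies can succeed only if its circuit reaches the wanted eigenstate. Under the Jordan–Wigner mapping, the states of $k$ electrons in $N$ spin orbitals are the $N$-qubit states with $k$ excitations, so it is natural to use gates that conserve this number. Building on Ref. [2], Ganzhorn et al. [1] realized an exchange-type gate with tunable angle and phase and used it to measure the spectrum of $\mathrm H_2$. They also simulated four molecules on 4 to 12 qubits, reaching chemical accuracy at depths between 8 and 40. These depths were found case by case and give no guarantee for other molecules.

Gard et al. [3] conjectured that a pattern of $D=\binom Nk$ closely related gates reaches every $k$-electron state, and checked this numerically for $N\le6$. The proven bounds are weaker. Bai and Marvian [4] build a rotation between two determinants from $O(N^2)$ exchange gates, which gives $O(N^2D)$ gates for a state. With CNOTs and arbitrary single-qubit gates, $O(kD)$ gates suffice without ancillas [5,6]. Luo and Li [7] reached size $O(D)$ with $N-3$ ancillas. Li et al. [8] reached it with $O(\log k)$ ancillas and depth $O(D)$, or with $O(D)$ ancillas and logarithmic depth, and asked whether fewer ancillas suffice. Ancilla-free circuits of optimal size and depth are known for unrestricted states [9] and for Dicke states [10]. To our knowledge they were not known for general $k$-electron states in any gate set.

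In this paper we prove that, asymptotically, one exchange gate per determinant is enough. The bound holds uniformly in the filling, at optimal depth and without ancillas. The construction divides the determinants into blocks in which only two electrons move, and clears each block with a single orbital rotation. A recent theorem on Turán systems [11] keeps the number of blocks small.

## Results

**Circuit model.** The qubits $1,\dots,N$ form a *zigzag chain*, with bonds $(i,i+1)$ and $(i,i+2)$. The only gate is

$$E_{ij}(z)=\exp\left(z\,\sigma_i^+\sigma_j^--\bar z\,\sigma_i^-\sigma_j^+\right),\qquad z\in\mathbb C,\tag{1}$$

applied to a bond, where $\sigma^+=|1\rangle\langle0|$. For $z=ie^{-i\varphi}\theta/2$ this is the gate $\hat U_{\rm EX}(\theta,\varphi)$ of Ref. [1].

A determinant $|X\rangle$ is labelled by its set $X$ of occupied qubits. The determinants with $|X|=k$ span the space $\mathcal H_k$, and the Hartree–Fock (HF) determinant is $\{1,\dots,k\}$. A *layout* is a sequence of bonds with one gate on each. It *prepares* a state if some choice of the parameters $z$ produces that state exactly, up to a global phase. All constants in $O(\cdot)$ are absolute.

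**One exchange gate per determinant.** Our main result is the following.

**Theorem 1.** *Let $2\le k\le N-2$ and $D=\binom Nk$.*

*(a) There is a layout on the zigzag chain with $(1+O(1/N))D$ gates and depth $O(D/N)$ that prepares every state of $\mathcal H_k$ from the HF determinant.*

*(b) For any coupling graph on the $N$ qubits, almost every state of $\mathcal H_k$ requires at least $D-1$ exchange gates and depth at least $2(D-1)/N$.*

The layout depends only on $N$ and $k$. Its trial states thus include all $k$-electron eigenstates of every molecule in the chosen basis. A simpler version of the construction has at most

$$D\left[1+\frac{27\,k(k-1)}{N-1}\right]\tag{2}$$

gates, a bound with no hidden constant.

An exchange gate equals two CNOTs together with single-qubit gates [12]. Theorem 1 therefore also gives ancilla-free circuits with $(2+O(1/N))D$ CNOTs and depth $O(D/N)$ in the standard gate set. Table I compares the known bounds.

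| Construction | Gate set | Size | Depth | Ancillas |
|---|---|---|---|---|
| Two-level gates of [4] | exchange | $O(N^2D)$ | $O(N^2D)$ | $\le2$ |
| [9] | CNOT, one-qubit | $O(2^N)$ | $O(2^N/N)$ | 0 |
| [5,6] | CNOT, one-qubit | $O(kD)$ | $O(kD)$ | 0 |
| [7] | CNOT, one-qubit | $O(D)$ | $O(D)$ | $N-3$ |
| [8] | CNOT, one-qubit | $O(D)$ | $O(D)$ | $O(\log k)$ |
| [8] | CNOT, one-qubit | $O(D)$ | $O(\log D)$ | $O(D)$ |
| **Theorem 1** | **local exchange** | $(1+O(1/N))D$ | $O(D/N)$ | **0** |

*Table I. Proven costs of preparing an arbitrary state of $\mathcal H_k$ exactly.*

**Circuit design with two-electron blocks.** We design the inverse circuit, which moves all amplitude onto one determinant. A *block* is a family of determinants that share a frozen core of $k-2$ electrons. It can hold of order $N^2$ amplitudes. Three facts make blocks cheap to clear.

First, the state of the two moving electrons has at most $N/2$ terms in its natural orbitals. In that basis, $O(N)$ gates move the whole block into the next one without disturbing any other amplitude.

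Second, the orbital rotation need not be undone between blocks. We pass directly from the natural orbitals of one block to those of the next, at a cost of at most one gate per amplitude. The gates of this step run in parallel in depth $O(N)$.

Third, $O(D/N^2)$ blocks suffice. Freezing the $k-2$ highest electrons would give about $k^2D/N^2$ blocks, which is too many when $k$ grows. Choosing the two moving electrons with Turán systems removes the factor $k^2$.

The passages between natural orbitals thus cost at most $D$ gates in total, and everything else costs $O(D/N)$.

**Spin sectors and excited states.** For a spin-independent Hamiltonian, the eigenstates can be chosen with fixed numbers $k_\uparrow$ and $k_\downarrow$ of electrons of each spin. The cost then falls to the dimension of this smaller sector.

**Theorem 2.** *Let $N=2M$, with $M$ orbitals per spin. Let $3\le k_\uparrow\le M/2$, $1\le k_\downarrow\le M/2$ and $D_s=\binom M{k_\uparrow}\binom M{k_\downarrow}$. There is a layout on the zigzag chain with $(1+O(1/N))D_s$ gates and depth $O(D_s/N)$ that prepares every state of the sector from a given determinant in it. Almost every such state requires at least $D_s-1$ gates.*

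To treat ground and excited states together, one needs a single circuit that maps several determinants to several eigenstates.

**Theorem 3.** *Let $3\le k\le N-3$, and fix distinct determinants $X_1,\dots,X_r$ in $\mathcal H_k$. There is a layout on the zigzag chain with $(2+O(1/N))rD$ gates and depth $O(rD/N)$ that maps them to any $r$ orthonormal states of $\mathcal H_k$, up to a common phase. Almost every choice of these states requires at least $(2rD-r^2-1)/2$ gates.*

For $r=D$, every unitary on $\mathcal H_k$ is obtained, up to a phase, with $O(D^2)$ exchange gates. The bound of Ref. [4] is $O(N^2D^2)$, although that construction also fixes the action on the other sectors.

## Discussion

Some bonds beyond a plain chain are necessary. With first-neighbour bonds alone, every circuit of gates (1) is an orbital rotation (see Methods). The reachable states then have only $2k(N-k)<2D-2$ real parameters, whatever the depth.

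The results concern ideal gates, and $D$ grows exponentially at fixed filling. The lower bounds apply to generic states, and hence to any ansatz that covers the whole sector. A particular molecule may admit a much shorter circuit. We obtain the gate parameters from the amplitudes of the target and do not show that a variational optimizer finds them. The constants in our $O(1/N)$ terms are large, so we claim no saving for the 12-qubit examples of Ref. [1]. The conjecture of Ref. [3], which concerns a specific pattern of exactly $D$ gates, remains open.

In conclusion, exchange-type gates asymptotically meet the parameter-counting limit for preparing electronic states. At leading order, nothing is lost by using local couplings, by omitting ancillas, or by requiring the depth to be of optimal order as well.

## Methods

**Lower bounds.** A layout with $g$ gates is a smooth map from $\mathbb R^{2g}$ to states, so its image has Hausdorff dimension at most $2g$. There are finitely many layouts for each $g$. Modulo a phase, the targets in Theorems 1, 2 and 3 form manifolds of real dimension $2D-2$, $2D_s-2$ and $2rD-r^2-1$. If $2g$ is smaller than this dimension, the reachable targets have measure zero. A layer holds at most $N/2$ gates, which gives the depth bound.

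**Conventions.** Write $n_i=|1\rangle\langle1|_i$ and $Z_i=1-2n_i$. The gate $J_{ij}=E_{ij}(\pi/2)$ maps $|01\rangle\mapsto|10\rangle$ and $|10\rangle\mapsto-|01\rangle$. We call it a *swap*. From Eq. (1),

$$E_{ij}(\pi)=Z_iZ_j,\qquad E_{ij}(e^{i\alpha}\pi/2)\,E_{ij}(-\pi/2)=e^{i\alpha(n_i-n_j)}.\tag{3}$$

For orthonormal vectors $u,w$, a *rotation between $u$ and $w$* is an operator $\exp(z|u\rangle\langle w|-\bar z|w\rangle\langle u|)$. For any given state, $z$ can be chosen to cancel its amplitude on $u$, or on $w$.

Since $E_{ij}(z)^\dagger=E_{ij}(-z)$, it is enough to map the target to the initial determinant. Flipping all qubits and reversing the chain preserves the gate set and exchanges the HF determinants for $k$ and $N-k$. We may therefore assume $k\le N/2$.

Two sets of equal size are *neighbours* if they differ by the replacement of one element. The revolving-door order [13] lists all subsets of a given size of an interval so that consecutive sets are neighbours and the largest element never decreases. By reflecting the interval and reversing the list, we can instead make the smallest element nondecreasing.

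In every construction below, the bonds are chosen independently of the target state.

**Rotations between two determinants.** Let $i,j,c$ be three consecutive qubits in any order, so that each pair is bonded. The action of the swap gives $J_{ic}\sigma_c^\pm J_{ic}^\dagger=Z_c\sigma_i^\pm$. Hence

$$E_{ij}(z/2)\,J_{ic}\,E_{cj}(\pm z/2)\,J_{ic}^\dagger=E_{ij}\!\left(z\,\frac{1\pm Z_c}{2}\right).\tag{4}$$

Four gates thus implement $E_{ij}(z)$ conditioned on either value of qubit $c$. Three-qubit identities of this kind appear in Ref. [4]. The next lemma adds many controls at linear cost. It adapts the borrowed-qubit idea of Barenco et al. [14] to number-conserving gates.

**Lemma 1.** *Let $3\le m\le N$ and fix bits $\xi_4,\dots,\xi_m$. The gate $E_{12}(z)$, conditioned on qubits $4,\dots,m$ having these values, is a product of at most $16m$ exchange gates.*

*Proof.* The case $m=3$ is trivial. For $m\ge4$, let $C_i$ be the swap $J_{i,i+1}$ conditioned on qubit $i+2$ having the value $\xi_{i+2}$. Put $W=C_{m-2}\cdots C_3C_2$. This is a signed permutation of bit strings, with $4(m-3)$ gates by Eq. (4).

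Follow an input string $x$ through $W$. When $C_i$ acts, qubits $i+1$ and $i+2$ still hold $x_{i+1}$ and $x_{i+2}$. If all conditions hold, $x_2$ is carried to position $m-1$. Otherwise let $l\ge4$ be the last index with $x_l\ne\xi_l$. Then $C_{l-2}$ does nothing and all later swaps occur, so $x_{l-1}$ ends at position $m-1$. Qubit $m$ never changes.

It follows that $\Delta=W^\dagger Z_{m-1}Z_mW$ is diagonal. For fixed $x_3,\dots,x_m$, it acts on the first two qubits as $\pm Z_2$ if all conditions hold, and as $\pm1$ otherwise. Since $Z_2E_{12}(w)Z_2=E_{12}(-w)$, the product

$$E_{12}(z/2)\,\Delta\,E_{12}(-z/2)\,\Delta$$

equals $E_{12}(z)$ in the first case and the identity in the second. By Eq. (3) it has $16(m-3)+4$ gates. ∎

**Lemma 2.** *As an operator on $\mathcal H_k$, a rotation between distinct determinants $X$ and $Y$ costs at most $20N$ gates if they are neighbours, and at most $20N^2$ gates in general.*

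*Proof.* For neighbours, move the two qubits on which they differ to positions 1 and 2, using at most $2N$ swaps. Apply Lemma 1 with $m=N$, taking for $\xi$ their common values on positions $4,\dots,N$. The gate affects only strings that match $\xi$ and have one excitation on the first two qubits. In $\mathcal H_k$ these conditions also fix qubit 3, so only the images of $X$ and $Y$ are affected. Now undo the swaps, absorbing their signs in $z$.

In general, take a shortest sequence of neighbours $X=Y_0,Y_1,\dots,Y_h=Y$, where $h\le N/2$. A product of $h-1$ neighbour rotations with $|z|=\pi/2$ sends $Y$ to $Y_1$ and fixes $X$. Conjugate the rotation between $X$ and $Y_1$ by this product. This uses $2h-1\le N$ neighbour rotations. ∎

**Orbital rotations.** Consider a path of $m$ qubits in the coupling graph, with Jordan–Wigner operators $c_i$ defined along that path. A gate on a bond of the path equals $\exp(zc_i^\dagger c_{i+1}-\text{h.c.})$. A product of such gates is called an *orbital rotation*. If it acts as $u\in SU(m)$ on one excitation, it acts as $\wedge^\nu u$ on $\nu$ excitations. It is therefore determined by $u$. The next lemma is the standard Givens decomposition [15,16].

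**Lemma 3.** *(i) For orthonormal $u_1,\dots,u_r\in\mathbb C^m$, an orbital rotation with $\sum_{l=1}^r(m-l)$ gates and depth at most $2m$ sends each $u_l$ to a multiple of the basis vector $e_l$. (ii) Every orbital rotation can be written with $O(m^2)$ gates.*

*Proof.* (i) For $l=1,\dots,r$ in turn, cancel the entries $i=m,\dots,l+1$ of the current $u_l$ with gates on the bonds $(i-1,i)$. Its first $l-1$ entries vanish by orthogonality, and the earlier vectors are not affected. Run gate $(l,i)$ at time $m-i+2l-1\le2m$. This keeps the order of any two gates that share a qubit.

(ii) Apply (i) to the columns of $u$. A diagonal matrix of determinant one remains. By Eq. (3) it costs $2(m-1)$ gates. ∎

**Compressing a two-electron state.** We use two kinds of two-electron space $\mathcal V$ on a *register* of qubits $1,\dots,m$.

- The *triangular* space contains all two-excitation states and has dimension $\binom m2$. Its orbital rotations act along the path $(1,2,\dots,m)$.
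- The *rectangular* space, for $m=a+b$ with $1\le a\le b$, has one excitation on the path $(1,3,\dots,2a-1)$ and one on the path $(2,4,\dots,2a,2a+1,\dots,m)$. Its dimension is $ab$. Its orbital rotations act separately on the two paths.

In both cases the orbital rotations preserve $\mathcal V$.

**Lemma 4.** *For each unit vector $v\in\mathcal V$ there are circuits $L$ and $K$ on the register with $KLv\propto|110\cdots0\rangle$. Here $L$ is an orbital rotation with at most $\dim\mathcal V$ gates and depth at most $2m$, and $K$ has at most $3m$ gates.*

*Proof.* In the triangular case, the normal form of antisymmetric matrices [17] gives $v=\sum_{l=1}^r\lambda_l\,u_{2l-1}\wedge u_{2l}$, with orthonormal $u_i$ and $r=\lfloor m/2\rfloor$. Lemma 3(i) for these vectors uses at most $\binom m2$ gates.

In the rectangular case, the Schmidt decomposition gives $v=\sum_{l=1}^r\lambda_l\,u_l\otimes w_l$ with $r=a$. Lemma 3(i), run on both paths in parallel, uses

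$$\sum_{l=1}^a\big[(a-l)+(b-l)\big]=ab-a$$

gates. In either case $Lv$ is a combination of the determinants $\{2l-1,2l\}$ with $l\le r$.

Now merge pair $l$ into pair $l-1$, for $l=r,\dots,2$. Number the four qubits involved from 1 to 4. On them, each term reads $0000$, $1100$ or $0011$. Apply $J_{23}$ conditioned on qubit 4 being occupied, and then $J_{34}$. This sends $0011$ to $0110$ and fixes the other two strings. A gate $E_{13}(z)$ then moves the amplitude of $0110$ onto $1100$. Each merge takes six gates, and $6(r-1)\le3m$. ∎

**Sweeping through blocks.** A block is a space $\mathcal V\otimes|S\rangle$, where the *core* $S$ is a set of $k-2$ occupied qubits outside the register. Consider mutually orthogonal blocks $\mathcal V_t\otimes|S_t\rangle$, $t=1,\dots,T$, whose consecutive cores are neighbours. Assume that the $\mathcal V_t$ are either one and the same rectangular space, or triangular spaces with nondecreasing register length. In both cases:

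- $\mathcal V_t\subseteq\mathcal V_{t+1}$;
- $S_t$ and $S_{t+1}$ both avoid register $t$;
- the orbital rotations of earlier registers preserve $\mathcal V_t$.

Set $G_0=1$. At step $t$, choose a unit vector $v_t\in\mathcal V_t$ such that the component of the current state in block $t$ is a multiple of $v_t\otimes|S_t\rangle$. Apply Lemma 4 to $G_{t-1}v_t$ to obtain $L_t$ and $K_t$, and put $G_t=L_tG_{t-1}$. Then $K_tG_tv_t\propto|110\cdots0\rangle$.

For $t<T$, let $R_t$ be a rotation between the neighbours $\{1,2\}\cup S_t$ and $\{1,2\}\cup S_{t+1}$. Because $K_tG_t$ acts only on register $t$, the operator

$$U_t=(K_tG_t)^\dagger R_t\,(K_tG_t)$$

is a rotation between $v_t\otimes|S_t\rangle$ and $v_t\otimes|S_{t+1}\rangle$. The second vector lies in block $t+1$. Apply $U_t$, with its parameter chosen to empty block $t$. No amplitude outside these two blocks changes.

Conjugating a simple gate by a state preparation is a device of Knill [18]. We also merge adjacent orbital rotations, as is done in low-rank Trotter circuits [19]. Since $G_tG_{t-1}^\dagger=L_t$,

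$$U_t\cdots U_1=G_t^\dagger\,\Gamma_t\cdots\Gamma_1,\qquad\Gamma_t=K_t^\dagger R_tK_tL_t.\tag{5}$$

By Lemmas 2 and 4, each $\Gamma_t$ with $t<T$ has at most $\dim\mathcal V_t+26N$ gates and depth at most $28N$.

**Proof of Eq. (2) and of Theorem 1(a) for $k\le4$.** Take the $k-2$ highest occupied qubits of each determinant as its core. The cores are the $(k-2)$-subsets of $\{3,\dots,N\}$, so their number is

$$T=\binom{N-2}{k-2}=\frac{k(k-1)}{N(N-1)}\,D.$$

The determinants with core $S$ span a triangular block with $m=\min S-1$, or with $m=N$ if $k=2$. List the cores in revolving-door order with nondecreasing minimum.

After $T-1$ steps of the sweep, the state lies in the last block, and $K_TG_T$ maps it to the determinant $\{1,2\}\cup S_T$. By Eq. (5) the whole circuit is $K_TL_T\Gamma_{T-1}\cdots\Gamma_1$. At most $(k-2)N\le TN$ further swaps lead to the HF determinant. The total is at most $D+27NT$ gates, which is Eq. (2), and the depth is at most $29NT$. For $k\le4$ we have $NT=O(D/N)$. ∎

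**Stacks of rectangular blocks.** A *stack* consists of two disjoint nonempty sets of qubits $A,B$ and a list of distinct cores that avoid $A\cup B$, with consecutive cores neighbours. Its determinants are the sets $S\cup\{\alpha,\beta\}$ with $S$ in the list, $\alpha\in A$ and $\beta\in B$.

**Lemma 5.** *Let $N-k\ge5$ and let $X_0$ be a determinant in $\mathcal H_k$. Suppose that a set $\Omega$ of determinants is partitioned into $Q$ stacks with $T$ cores in total. Then a layout with $|\Omega|+O(NT+N^2Q)$ gates and depth $O(NT+N^2Q)$ prepares every state supported on $\Omega$ from $X_0$.*

*Proof.* We first arrange that $|A|+|B|\le N-k$ in every stack. Let $a=|A|\le b=|B|$, and note that $a+b\le N-k+2$ always holds. If $a+b>N-k$, then $b\ge3$, and we split two elements off $B$ to form a second stack. Both parts satisfy the bound, because $a\le\lfloor(N-k+2)/2\rfloor\le N-k-2$. This at most doubles $T$ and $Q$.

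Now treat the stacks in turn. For each, choose a determinant $Y$ in $\mathcal H_k$ that avoids $A\cup B$, and proceed as follows.

1. With $O(N^2)$ swaps, move $A$ and $B$ onto the two paths of a rectangular register. This only relabels determinants and changes their signs.
2. Sweep through the blocks of the stack. For its last block $t$, let $R_t$ rotate between $\{1,2\}\cup S_t$ and the relabelled $Y$. This costs $O(N^2)$ gates by Lemma 2. The register is empty in $Y$, so $K_tG_t$ fixes $Y$. Thus $U_t$ rotates between $v_t\otimes|S_t\rangle$ and $Y$, and we choose it to empty the last block.
3. Implement the sweep in the form (5). The single remaining factor $G_t^\dagger$ costs $O(N^2)$ gates by Lemma 3(ii).
4. Undo the swaps. If $Y\ne X_0$, move the amplitude of $Y$ onto $X_0$ by Lemma 2.

These steps change amplitudes only on the stack, on $Y$ and on $X_0$. Of these determinants, only $X_0$ can carry amplitude afterwards. Stacks treated earlier therefore stay empty apart from $X_0$, and the final state is proportional to $|X_0\rangle$.

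Each block costs its dimension plus $O(N)$ gates, in depth $O(N)$. Each stack costs a further $O(N^2)$ in both size and depth. ∎

**Partition of the determinants.** We use the following theorem of Pikhurko [11, Theorem 1.1].

*For all integers $n>s\ge1$ there is a family of at most $\frac{6.239}{s+1}\binom ns$ subsets of size $s$ of $\{1,\dots,n\}$ such that every subset of size $s+1$ contains one of them.*

Take $s=j-1$, or the family $\{\emptyset\}$ if $j=1$, and relabel the ground set by a uniformly random permutation. For each $j$-set $U$, choose a member $f(U)\subset U$ of the relabelled family. We call $f$ a *random $j$-selector*. Any fixed $(j-1)$-set lies in its image with probability at most $7/j$.

We also need two inequalities. For $1\le k\le n/2$ and $0\le k'\le4k/5$,

$$\binom n{k-1}\le\frac{2k}n\binom nk,\qquad\binom n{k'}\le\frac{100}n\binom nk.\tag{6}$$

The first follows from $n-k+1\ge n/2$. For the second, put $g=k-k'\ge k/5$ and iterate the first:

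$$\frac{\binom nk}{\binom n{k'}}\ge\prod_{t=0}^{g-1}\frac n{2(k-t)}\ge\frac n{2k}\prod_{t=1}^{g-1}\Big(1+\frac tk\Big)\ge\frac n{2k}\Big(1+\frac{g(g-1)}{2k}\Big)\ge\frac n{2k}\cdot\frac{k+45}{50}\ge\frac n{100}.$$

**Proof of Theorem 1(a) for $5\le k\le N/2$.** Let $j=\lfloor k/5\rfloor$, so that $k\le9j$ and $2j+2\le4k/5$. Take independent random $j$-selectors $f$ and $f'$ on $\{1,\dots,N\}$. Split each determinant, in increasing order, as

$$X=X_-\cup\{p\}\cup I\cup\{q\}\cup X_+,\qquad|X_-|=|X_+|=j.$$

Put $S_-=f(X_-)$ and $S_+=f'(X_+)$. Give $X$ the *label* $\Lambda=S_-\cup\{p,q\}\cup S_+$ and the core $\Lambda\cup I$. The order of the elements lets us recover $S_-,p,q,S_+$ from either the label or the core.

For a label that occurs, define

$$A=\{\alpha<p:\ \alpha\notin S_-,\ f(S_-\cup\{\alpha\})=S_-\},$$

$$B=\{\beta>q:\ \beta\notin S_+,\ f'(S_+\cup\{\beta\})=S_+\}.$$

The determinants with this label are exactly the sets $\Lambda\cup I\cup\{\alpha,\beta\}$, where $\alpha\in A$, $\beta\in B$, and $I$ is any set of $k-2j-2$ qubits strictly between $p$ and $q$. With the sets $I$ in revolving-door order, they form a stack. The labels therefore partition all $D$ determinants into stacks.

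A set can be a core or a label only if its lowest $j-1$ elements lie in the image of $f$ and its highest $j-1$ elements lie in the image of $f'$. This has probability at most $(7/j)^2$. By Eq. (6), the expected numbers of cores and stacks satisfy

$$\mathbb E\,T\le\Big(\frac7j\Big)^2\binom N{k-2}\le\Big(\frac{14k}{jN}\Big)^2D=O(D/N^2),$$

$$\mathbb E\,Q\le\Big(\frac7j\Big)^2\binom N{2j}\le\Big(\frac{14k}{jN}\Big)^2\binom N{2j+2}=O(D/N^3).$$

Fix selectors for which $NT+N^2Q$ is at most its mean, which is $O(D/N)$. Lemma 5 applies because $N-k\ge k\ge5$. It gives $D+O(D/N)$ gates and depth $O(D/N)$. ∎

**Proof of Theorem 2.** Let $j=\lfloor k_\uparrow/3\rfloor$, so that $k_\uparrow\le5j$ and $j+1\le2k_\uparrow/3$. Take a random $j$-selector $f$ on the spin-up orbitals and an independent random $k_\downarrow$-selector $f'$ on the spin-down orbitals.

Split the spin-up part of a determinant, in increasing order, as $X_-\cup\{p\}\cup I$ with $|X_-|=j$. Let $X_\downarrow$ be its spin-down part. Use the label $\Lambda=f(X_-)\cup\{p\}\cup f'(X_\downarrow)$ and the core $\Lambda\cup I$.

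As above, each label defines a stack. The set $A$ is defined as before within the spin-up orbitals. The set $B$ consists of the spin-down orbitals whose addition to $f'(X_\downarrow)$ gives a $k_\downarrow$-set with the same image under $f'$. The set $I$ runs over all subsets of size $k_\uparrow-j-1$ of the spin-up orbitals above $p$. By Eq. (6) with $n=M$,

$$\mathbb E\,T\le\frac7j\binom M{k_\uparrow-1}\cdot\frac7{k_\downarrow}\binom M{k_\downarrow-1}=O(D_s/N^2),$$

$$\mathbb E\,Q\le\frac7j\binom Mj\cdot\frac7{k_\downarrow}\binom M{k_\downarrow-1}\le\frac{28}M\binom M{j+1}\cdot\frac{14}M\binom M{k_\downarrow}=O(D_s/N^3).$$

Since $N-k_\uparrow-k_\downarrow\ge M\ge6$, Lemma 5 gives the claim. ∎

**Proof of Theorem 3.** We first apply a phase to the HF determinant alone. Let $P_j=n_1\cdots n_j$ and $P_0=1$. On $\mathcal H_k$, the operator $P_k$ is the HF projector. There we also have $P_{j-1}\sum_{l\ge j}n_l=(k-j+1)P_{j-1}$, and hence

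$$(N-j+1)P_j=(k-j+1)P_{j-1}+\sum_{l>j}P_{j-1}(n_j-n_l).$$

By induction, $P_k$ is a constant plus a real combination of at most $kN$ commuting terms $P_{j-1}(n_j-n_l)$.

To exponentiate one term, use $O(N)$ swaps to move qubit $j$, qubit $l$ and one further qubit above $j$ to positions 1, 2 and 3. Qubits $1,\dots,j-1$ then occupy positions $4,\dots,j+2$. Apply the two gates of the second identity in Eq. (3), each conditioned on these positions by Lemma 1, and undo the swaps. Thus $e^{i\alpha P_k}$ costs $O(kN^2)$ gates, up to a global phase. This is $O(D/N)$, directly for $k=3$ and because $D\ge\binom N4$ for $4\le k\le N/2$.

Conjugating this phase by the circuit of Theorem 1 gives

$$\Phi=1+(e^{i\alpha}-1)|w\rangle\langle w|$$

for any unit vector $w\in\mathcal H_k$, with $2D+O(D/N)$ gates and depth $O(D/N)$.

We finish with the usual Householder argument. Let $\psi_1,\dots,\psi_r$ be the targets. Suppose that $X_1,\dots,X_{s-1}$ have been mapped to $\psi_1,\dots,\psi_{s-1}$, and let $\chi$ be the current image of $X_s$. If $\chi=\psi_s$, take $\alpha=0$. Otherwise take $w\propto\chi-\psi_s$. The vectors $\chi$ and $\psi_s$ have the same component orthogonal to $w$, so their components along $w$ differ only by a phase. For a suitable $\alpha$ we therefore have $\Phi\chi=\psi_s$. The earlier targets are orthogonal to $w$ and stay fixed. After $r$ such steps the map is complete. ∎
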